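\documentclass{amsart}

\title{Counting lines on surfaces by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsfonts,amssymb}

\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ii}{\mathrm i}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Boissi\`ere and Sarti showed by computer that a certain symmetric octic
contains exactly $352$ lines. We give a short proof by hand: counted with
multiplicity, these lines fill up the flecnodal divisor. We also shorten their
count of the lines on the surfaces $\phi(x,y)=\psi(z,t)$.
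\end{abstract}

\maketitle

\section{Introduction}

How many lines can lie on a smooth complex surface of degree $d$ in $\IP_3$?
In their work on this question, Boissi\`ere and Sarti \cite{BS} consider
Maschke's octic $\cS_8$, defined by the polynomial:
\begin{align*}
S_8={}&x^8+y^8+z^8+t^8+168x^2y^2z^2t^2\\
&+14(x^4y^4+x^4z^4+x^4t^4+y^4z^4+y^4t^4+z^4t^4).
\end{align*}
Our purpose is to give a simple proof of their main result
\cite[Proposition 5.2]{BS}:

\medskip
\noindent{\bf Theorem \ref{th:octic}. }{\it The surface $\cS_8$ is smooth and
contains exactly $352$ lines.}
\medskip

In \cite{BS} the equations of the lines are written on each cell of the
Grassmannian and solved with {\sc Singular}. Bini and van Geemen \cite{BvG}
note that the lines form two orbits, of lengths $160$ and $192$, under
Maschke's group \cite{Maschke}. Bonnaf\'e and Sarti \cite[\S 6.5]{BoSa}
construct these orbits by Springer theory, using the reflection groups
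$G_{31}$, $G_{22}$ and $W(E_8)$. This explains why the lines exist. That
there are no others has, as far as we know, been proved only by the computer
calculation.

Here this calculation is replaced by the equality:
$$
2\cdot 160+192=8\cdot 64.
$$
The right-hand side is the degree of Salmon's flecnodal divisor, which contains
every line of the surface. Each of the $160$ lines is fixed pointwise by a
symmetry of order three, and this forces it to count twice. So there is no room
for another line. The two orbits themselves are read off in Klein's line
coordinates, without any theory of reflection groups. We prove everything we
use about the flecnodal divisor and about the symmetries of $\cS_8$.

The other principal result of \cite{BS} concerns the surfaces
$\phi(x,y)=\psi(z,t)$, studied before by Segre \cite{Segre47} in degree four
and by Caporaso-Harris-Mazur \cite{CHM}, who obtained the lower bounds. It
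gives the exact number of lines on each of them, and the maximum in each degree
\cite[Theorem 3.1, Proposition 3.3]{BS}. We include short proofs of both
statements (Theorem \ref{th:separated} and Proposition \ref{prop:max}).

Section \ref{s:general} contains two general facts on the flecnodal divisor.
Section \ref{s:separated}, which is independent of the others, treats the
surfaces $\phi=\psi$. The octic is the subject of Section \ref{s:octic}.

\section{General results}
\label{s:general}

In this section $\cS:F=0$ is a smooth surface of degree $d\geq 3$ in $\IP_3$.
We use the same letter for a line of $\IP_3$ and for the corresponding plane of
$\IC^4$, and $\omega$ is a primitive cube root of unity.

\subsection{The flecnodal divisor}

For $p\in\IC^4\setminus\{0\}$ with $F(p)=0$, the space $T_p:=\ker dF_p$ has
dimension three and contains $p$. Choose a basis $(p,e,e')$ of $T_p$, rescaling
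$e$ so that $\det(p,e,e',\cdot)=dF_p$, and expand:
\begin{equation}\label{eq:taylor}
F(p+ue+we')=A(u,w)+B(u,w)+(\text{terms of degree}\geq 4),
\end{equation}
where $A$ is a quadratic form and $B$ a cubic form. Let $R(p)$ be their
resultant, that is, the determinant of the Sylvester map:
$$
\IC[u,w]_2\oplus\IC[u,w]_1\longrightarrow\IC[u,w]_4,\qquad
(P,Q)\longmapsto PA+QB.
$$
It vanishes exactly when $A$ and $B$ have a common zero in $\IP_1$. It has
degree three in $A$ and degree two in $B$, and a linear substitution of
determinant $\delta$ in $u,w$ multiplies it by $\delta^6$.

\begin{proposition}[Salmon]\label{prop:flec}
The function $R$ defines a section of $\cO_\cS(11d-24)$ which vanishes on every
line of $\cS$.
\end{proposition}

\begin{proof}\text{}

$\bullet$ {\it $R(p)$ depends only on $p$.} Two choices of $(e,e')$ differ by a
substitution of determinant one and by the addition of multiples of $p$. The
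latter replaces $p$ in (\ref{eq:taylor}) by $(1+\lambda)p$, where $\lambda$ is
a linear form in $u,w$. By homogeneity the expansion becomes
$(1+\lambda)^{d-2}A+(1+\lambda)^{d-3}B+\cdots$. So $(A,B)$ becomes
$(A,B+(d-2)\lambda A)$, which has the same resultant.

$\bullet$ {\it The degree.} Locally $e,e'$ can be chosen to depend regularly on
$p$, so $R$ is regular. At the point $\mu p$ we may take the basis
$(\mu p,\mu^{d-2}e,e')$. The second and third derivatives of $F$ have degrees
$d-2$ and $d-3$, so $R$ is homogeneous of degree:
$$
3(d-2)+2(d-3)+6(d-2)=11d-24.
$$

$\bullet$ {\it The lines.} If $p$ lies on a line $L\subset\cS$, take $e\in L$.
Then $w$ divides $A$ and $B$, so $R(p)=0$.
\end{proof}

If $R$ is not identically zero, its divisor of zeros $\cF$ is the
\emph{flecnodal divisor}. It is effective of degree $d(11d-24)$.

\subsection{Lines fixed by a symmetry of order three}

\begin{proposition}\label{prop:double}
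Assume that $d\equiv 2\pmod 3$ and that $\cS$ is invariant under
$\diag(1,1,\omega,\omega)$. Then the lines $L:z=t=0$ and $L':x=y=0$ lie on
$\cS$, and $R$ vanishes to order at least two along each of them.
\end{proposition}

\begin{proof}
By invariance, all monomials of $F$ have the same degree $m$ modulo $3$ in
$z,t$, hence degree $2-m$ modulo $3$ in $x,y$. If $m\equiv 2$ then $\cS$ is
singular along $L$, and if $m\equiv 0$ it is singular along $L'$. So
$m\equiv 1$, the two lines play the same role, and:
$$
F=zf(x,y)+th(x,y)+(\text{terms of degree}\geq 4\text{ in }z,t).
$$
In particular $L\subset\cS$. For $p\in L$ take $e\in L$ and
$e'\in L'\cap T_p$. The terms of (\ref{eq:taylor}) then have degree one or at
least four in $w$, so $A\in\IC\,uw$ and $B\in\IC\,u^2w$. The image of the
Sylvester map consists of multiples of $uw$, so this $5\times 5$ matrix has
rank at most three. Since all its $4\times4$ minors vanish, both $R$ and its
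differential vanish at every point of $L$.
\end{proof}

\begin{remark}
For modern accounts of Salmon's construction see \cite[\S 2]{BR} and
\cite[\S 4.1]{BD}. It is known that $R$ is never identically zero
\cite[\S 2]{BR}, but for $\cS_8$ we shall check this directly. The lines in
Proposition \ref{prop:double} are of the second kind in Segre's sense. That
such lines count twice in $\cF$ was stated by Segre \cite{Segre43} and proved
by Bauer and Rams \cite[Proposition 2.1]{BR}. They also point out that on
Schur's quartic the lines fill up $\cF$, with $2\cdot16+48=80$.
\end{remark}

\section{Surfaces with separated variables}
\label{s:separated}

Let $\phi,\psi$ be binary forms of degree $d\geq 3$. The surface
$\cS:\phi(x,y)=\psi(z,t)$ is smooth exactly when the sets of zeros
$Z(\phi),Z(\psi)\subset\IP_1$ both consist of $d$ distinct points, and we
assume this.

\subsection{The exact number of lines}

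\begin{theorem}\label{th:separated}
The surface $\cS$ contains exactly $d(d+\alpha)$ lines, where $\alpha$ is the
number of projectivities of $\IP_1$ sending $Z(\psi)$ onto $Z(\phi)$.
\end{theorem}

\begin{proof}
Write $\IC^4=U\oplus V$, so that the equation is $\phi(u)=\psi(v)$, and let $D$
be a line.

$\bullet$ {\it $D$ contains a point $(u,0)\neq 0$.} If $D\subset\cS$, then
$\phi(u)=0$ and $D$ lies in the tangent plane at this point, which is
$\IC u\oplus V$. So $D$ joins $(u,0)$ to a point $(0,v)$, and $\psi(v)=0$.
Conversely, the $d^2$ lines joining $Z(\phi)$ to $Z(\psi)$ lie on $\cS$.

$\bullet$ {\it $D\cap U=0$.} Then $D=\{(Mv,v)\}$ for a unique linear map
$M:V\to U$, and $D\subset\cS$ means $\phi\circ M=\psi$. Such an $M$ is
invertible, since $\psi$ is not a power of a linear form, so it induces one of
the $\alpha$ projectivities. Conversely, if $M_0$ represents one of these, then
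$\phi\circ M_0=c\psi$ with $c\neq0$. The multiple $M=\mu M_0$ is a solution if
and only if $c\mu^d=1$. Hence there are $d\alpha$ lines in this case.
\end{proof}

\subsection{The maximum in each degree}

We use the classification of the finite subgroups of $\PGL(2,\IC)$
\cite{Klein}. Up to conjugacy, such a group either contains a group of
rotations $\{s\mapsto\xi s\mid\xi^k=1\}$ with index at most two, or is the
tetrahedral, octahedral or icosahedral group. These last have orders $12$,
$24$, $60$, and each has exactly three non-free orbits, of lengths $(4,4,6)$,
$(6,8,12)$, $(12,20,30)$ respectively.

\begin{proposition}\label{prop:max}
Let $N_d$ be the largest number of lines on a smooth surface $\phi=\psi$ of
degree $d\geq3$. Then $N_d=3d^2$, with the five exceptions:
$$
N_4=64,\quad N_6=180,\quad N_8=256,\quad N_{12}=864,\quad N_{20}=1600.
$$
\end{proposition}

\begin{proof}
The stabilizer $\Gamma\subset\PGL(2,\IC)$ of $Z=Z(\phi)$ is finite since
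$d\geq3$. The number $\alpha$ is $0$ or $|\Gamma|$, and it is $|\Gamma|$ for
$\psi=\phi$. So we have to maximize $|\Gamma|$ over the sets $Z$ of $d$ points.

In the first case of the classification, $Z$ has a point other than $0,\infty$,
so $k\leq d$ and $|\Gamma|\leq 2d$. In the three other cases, $|\Gamma|>2d$
means that $Z$ is a union of orbits with fewer than $6$, $12$, $30$ points
respectively. Then $Z$ is a single orbit and:
$$
(d,|\Gamma|)\in\{(4,12),\ (6,24),\ (8,24),\ (12,60),\ (20,60)\}.
$$
The vertices of the five regular solids realize these values. In every other
degree, the $d$-th roots of unity realize $|\Gamma|=2d$. Now apply Theorem
\ref{th:separated}.
\end{proof}

\begin{remark}
The division of the lines into two families and the use of polyhedral groups
are as in \cite{BS}. The equation $\phi\circ M=\psi$ replaces the auxiliary
quadrics used there, and the inequality $|\Gamma|>2d$ makes it unnecessary to
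list all possible configurations $Z$.
\end{remark}

\section{The symmetric octic}
\label{s:octic}

\subsection{Smoothness and flecnodal divisor}

\begin{proposition}\label{prop:512}
The surface $\cS_8$ is smooth and $R$ is not identically zero on it. Hence its
flecnodal divisor has degree $8\cdot 64=512$.
\end{proposition}

\begin{proof}\text{}

$\bullet$ Modulo $7$, the partial derivatives of $S_8$ are $x^7,y^7,z^7,t^7$.
So their resultant is an integer prime to $7$. It is therefore non-zero, and
$\cS_8$ is smooth.

$\bullet$ Let $a+b+c=0$ and put $s_j=a^j+b^j+c^j$. For
$(x,y,z)=(1+a,1+b,1+c)$ we have, up to terms of degree at least four:
$$
x^n+y^n+z^n=3+\tbinom n2s_2+\tbinom n3s_3,\qquad
(xyz)^2=1-s_2+\tfrac23s_3.
$$
Since $S_8=7(\sum x^4)^2-6\sum x^8+168(xyzt)^2$, we get to the same order:
\begin{align*}
S_8(1+a,1+b,1+c,t)={}&(t^8+42t^4+168t^2+45)\\
&+84(t^2-1)^2s_2+56(t^2-1)(t^2+3)s_3.
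\end{align*}
The first bracket equals $45$ for $t^2=0$ and $-80$ for $t^2=-1$, so it
vanishes for some $t$ with $-1<t^2<0$. As there is no linear term, this is then
the expansion (\ref{eq:taylor}) at $p=(1,1,1,t)$, and $A,B$ are non-zero
multiples of $s_2,s_3$. Since $s_1=s_2=s_3=0$ forces $a=b=c=0$, we have
$R(p)\neq0$.
\end{proof}

\subsection{The symmetries}

Let $p_{jl}=-p_{lj}$ be the Pl\"ucker coordinates of a line. Its \emph{Klein
coordinates} are:
\begin{align*}
k_1&=p_{12}+p_{34}, & k_2&=p_{13}+p_{42}, & k_3&=p_{14}+p_{23},\\
k_4&=\ii(p_{12}-p_{34}), & k_5&=\ii(p_{13}-p_{42}), & k_6&=\ii(p_{14}-p_{23}).
\end{align*}
They identify the lines of $\IP_3$ with the points of the quadric
$\sum k_j^2=0$ in $\IP_5$. Let $G\subset\PGL(4,\IC)$ be the group preserving
$\cS_8$. A projectivity is determined by its action on lines, so we may regard
$G$ as a subgroup of $\PGL(6,\IC)$. The following symmetries are classical:
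they form the group of Klein and Maschke \cite{Maschke}.

\begin{proposition}\label{prop:group}
The group $G$ contains all signed permutations of $k_1,\ldots,k_6$ of
determinant one.
\end{proposition}

\begin{proof}
Consider three transformations, given by the images of $(x,y,z,t)$ and of
$[k_1:\cdots:k_6]$:
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|}
\hline
g_1&(x,z,t,y)&[k_2:k_3:k_1:k_5:k_6:k_4]\\
g_2&(x,y,\ii z,\ii t)&[-k_4:k_2:k_3:k_1:k_5:k_6]\\
g_3&\frac1{\sqrt2}(x-y,x+y,z-t,z+t)&[k_1:-k_3:k_2:k_4:k_5:k_6]\\
\hline
\end{array}
$$

$\bullet$ {\it They preserve $S_8$.} This is clear for $g_1$ and $g_2$. For
$g_3$ we use Klein's ten quadrics:
\begin{gather*}
(x^2+y^2)\pm(z^2+t^2),\qquad (x^2-y^2)\pm(z^2-t^2),\\
2(xy\pm zt),\qquad 2(xz\pm yt),\qquad 2(xt\pm yz).
\end{gather*}
The sums of the fourth powers in the two rows are:
$$
4\sum x^8+24\sum x^4y^4+96(xyzt)^2\quad\text{and}\quad
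32\sum x^4y^4+576(xyzt)^2,
$$
with total $4S_8$. Up to signs, $g_3$ exchanges $(x^2-y^2)\pm(z^2-t^2)$ with
$2(xy\pm zt)$ and $2(xz-yt)$ with $2(xt+yz)$, and it fixes the four other
quadrics. So it preserves $S_8$.

$\bullet$ {\it They generate the signed permutations.} The elements $g_2,g_3$
and their conjugates by powers of $g_1$ are quarter turns in the coordinate
planes with indices $14$, $25$, $36$, $12$, $23$, $13$. These pairs are the
edges of a connected graph on $\{1,\ldots,6\}$. So the underlying
transpositions generate $\fS_6$, and the squares of the quarter turns generate
all changes of an even number of signs. This proves the claim.
\end{proof}

\subsection{The lines}

Consider the two lines with Klein coordinates:
$$
L_3=[1:\omega:\omega^2:0:0:0],\qquad L_5=[1:1:1:1:1:\sqrt{-5}].
$$
Let $\Omega_3$ and $\Omega_5$ be the sets of lines obtained from them by
permuting the coordinates and changing their signs. These two sets are clearly
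disjoint.

\begin{theorem}\label{th:octic}
The surface $\cS_8$ is smooth and contains exactly $352$ lines. They are the
$160$ lines of $\Omega_3$ and the $192$ lines of $\Omega_5$.
\end{theorem}

\begin{proof}
Smoothness is part of Proposition \ref{prop:512}. We count the two sets, show
that they lie on the surface, and compare degrees.

$\bullet$ {\it The two sets.} The signed permutations of
$(1,\omega,\omega^2,0,0,0)$ are $6\cdot5\cdot4\cdot2^3=960$ vectors, which are
proportional in groups of six (by the factors $\pm\omega^j$). Those of
$(1,1,1,1,1,\sqrt{-5})$ are $6\cdot2^6=384$ vectors, proportional in pairs. So
$|\Omega_3|=160$ and $|\Omega_5|=192$. Both $L_3$ and $L_5$ are fixed by the
exchange of $k_4$ and $k_5$, which has determinant $-1$. So by Proposition
\ref{prop:group}, every line of $\Omega_j$ is the image of $L_j$ by an element
of $G$.

$\bullet$ {\it The lines of $\Omega_3$ lie on $\cS_8$ and count twice.} Let
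$\gamma\in G$ be a cyclic permutation of $k_1,k_2,k_3$ fixing $k_4,k_5,k_6$. It
has order three, so on $\IC^4$ it is represented by a diagonalizable matrix
whose eigenvalues are cube roots of unity. Their multiplicities are $(3,1)$,
$(2,1,1)$ or $(2,2)$, which give on $\bigwedge^2\IC^4$ the multiplicities
$(3,3)$, $(2,2,2)$ or $(4,1,1)$ respectively. Our permutation has
multiplicities $(4,1,1)$. Hence $\gamma=\diag(1,1,\omega,\omega)$ in suitable
coordinates of $\IP_3$. Its fixed points form two lines, which correspond to
the two simple eigenvalues on $\bigwedge^2\IC^4$: they are $L_3$ and
$[1:\omega^2:\omega:0:0:0]$. Apply Proposition \ref{prop:double} to $\gamma$
and its conjugates in $G$ (a linear change of coordinates only multiplies $R$
by a non-zero constant). It shows that every line of $\Omega_3$ lies on $\cS_8$
and has multiplicity at least two in $\cF$.

$\bullet$ {\it The lines of $\Omega_5$ lie on $\cS_8$.} The group
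$\fA_5\subset G$ of even permutations of $k_1,\ldots,k_5$ preserves the line
$L_5$. Its element $\gamma$ does not fix $L_5$ pointwise, by the previous step.
Since $\fA_5$ is simple, it acts faithfully on $L_5\cong\IP_1$. The stabilizer
of a point is then cyclic, hence of order at most five, so every orbit has at
least twelve points. The set $L_5\cap\cS_8$ is non-empty and invariant, so it
has more than eight points, and $L_5\subset\cS_8$. The same follows for all
lines of $\Omega_5$.

$\bullet$ {\it There is no other line.} By the preceding steps and Proposition
\ref{prop:flec}, the divisor:
$$
\cF-2\sum_{L\in\Omega_3}L-\sum_{L\in\Omega_5}L
$$
is effective. By Proposition \ref{prop:512} its degree is
$512-2\cdot160-192=0$, so it is zero. Every line of $\cS_8$ is a component of
$\cF$, and therefore belongs to $\Omega_3$ or to $\Omega_5$.
\end{proof}

\begin{remark}
The reasons why $L_3$ and $L_5$ lie on the surface are elementary versions of
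those given by Bonnaf\'e and Sarti \cite[\S 6.5]{BoSa}. They obtain the first
orbit from an eigenspace, and the second from a plane on which the icosahedral
reflection group $G_{22}$ acts with no invariant of degree eight. What is added
here is that the two orbits exhaust the flecnodal divisor, which proves that
the list is complete.
\end{remark}

\end{document}
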